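\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\descriptionlabel}[1]{\hspace{\labelsep}\emph{#1:}}
\renewcommand{\iff}{\leftrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\gnum}[1]{{\ulcorner #1 \urcorner}}
\newcommand{\num}[1]{{\underline{#1}}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Dis}{\mathrm{Dis}_{\Gamma,\Lambda}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Past}{\mathrm{Past}}

\title{Extensional Conservativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

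\begin{document}

\begin{abstract}
Kurahashi and Visser ask whether, for each $n\geq 1$, there is a $\Pi_n$-formula $\rho(x)$ that respects provable equivalence of consistent sentences, such that $\rho(\gnum\phi)$ is independent of $\PA+\phi$ and has a $\Pi_n$-conservative negation whenever $\PA+\phi$ is consistent. We show that there is, over every c.e.\ extension of Elementary Arithmetic.

Under the weaker demand of \emph{Conditional Extensionality}, we can also make $\rho(\gnum\phi)$ itself $\Sigma_n$-conservative. Under \emph{Consistent Extensionality}, conservativity on both sides is impossible, whatever the complexity of $\rho$.

These results are instances of one theorem, which determines, for each $\phi$, exactly how much extensionality a partially conservative formula can have at $\phi$.
\end{abstract}

\maketitle

\section{Introduction}

Rosser's theorem assigns an independent sentence to each consistent finite extension $U+\phi$ of a computably enumerable (c.e.) arithmetical theory $U$. There are two ways to ask for more. We may want the sentence to be independent in a stronger sense, and we may want it to depend only on the position of $\phi$ in the Lindenbaum algebra of $U$. This paper determines how far the two wishes are compatible.

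The first wish leads to partial conservativity. A sentence $\theta$ is \emph{$\Gamma$-conservative} over a theory $T$ if $T$ proves every sentence of $\Gamma$ that $T+\theta$ proves. Let $T$ be a consistent c.e.\ extension of $\PA$. Guaspari \cite{Gua} found an independent $\Pi_n$-sentence whose negation is $\Pi_n$-conservative over $T$. Solovay showed that the sentence can at the same time be $\Sigma_n$-conservative (see \cite[Theorem 2.7]{Gua}). We are interested in uniform versions of these theorems. Let us call a formula $\rho(x)$ \emph{$(\Gamma,\Lambda)$-conservative over $U$} if, for every sentence $\phi$,
\[
\rho(\gnum\phi)\text{ is $\Gamma$-conservative and }\neg\,\rho(\gnum\phi)\text{ is $\Lambda$-conservative over }U+\phi.
\]
For $\Gamma=\Lambda=\{\bot\}$, this says that $\rho(\gnum\phi)$ is independent of $U+\phi$ whenever that theory is consistent. In this case we speak of a \emph{Rosser formula}.

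The second wish comes in three strengths. Put
\[
\Ext_\rho(\phi):=\{\rho(\gnum\phi)\iff\rho(\gnum\psi)\mid U\vdash\phi\iff\psi\}.
\]
Each of the following conditions implies the next.
\begin{description}
\item[Extensionality] $U\vdash\Ext_\rho(\phi)$, for all $\phi$.
\item[Consistent Extensionality] $U\vdash\Ext_\rho(\phi)$, for all $\phi$ consistent with $U$.
\item[Conditional Extensionality] $U+\phi\vdash\Ext_\rho(\phi)$, for all $\phi$.
\end{description}

Shavrukov and Visser \cite{SV} gave a conditionally extensional $\Delta_2$ Rosser formula over $\PA$. It is even $(\Pi_1,\Pi_1)$-conservative \cite[Section 2]{KV}. Hamkins \cite{Ham} then asked for an extensional $\Pi_1$ Rosser formula. Kurahashi and Visser, extending Visser's preprint \cite{Vis}, responded with three results.

\begin{theorem}[Kurahashi and Visser {\cite[Theorems 3.1, 4.1 and 5.14]{KV}}]\label{thm:KV}
Let $U$ be a consistent c.e.\ theory.
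\begin{enumerate}[1.]
\item If $U$ extends the Tarski--Mostowski--Robinson theory $\RR$, no Rosser formula over $U$ is extensional.
\item If $U$ extends Elementary Arithmetic $\EA$, some $\Pi_1$ Rosser formula over $U$ is consistently extensional.
\item If $U$ extends $\PA$, verifiably in $\EA+\mathrm B\Sigma_1$, some $(\{\bot\},\Pi_1)$-conservative $\Pi_1$-formula over $U$ is conditionally extensional.
\end{enumerate}
\end{theorem}

They ask whether, for $U=\PA$, part (3) holds with $\Pi_n$ in place of $\Pi_1$, and whether it holds with Consistent Extensionality \cite[Open Question 2.3]{KV}. The second question is left open even for $n=1$.

Our main theorem shows that the matter is governed by one set of sentences. For a theory $T$, let
\[
\Dis(T):=\{\gamma\vee\lambda\mid \gamma\in\Gamma,\ \lambda\in\Lambda,\ T\vdash\gamma\wedge\lambda\}.
\]

\begin{theorem}\label{thm:main}
Let $U$ be a c.e.\ extension of $\EA$, let $n\geq1$, and let $\Gamma\subseteq\Sigma_n$ and $\Lambda\subseteq\Pi_n$ be c.e.\ sets of sentences.
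\begin{description}
\item[Existence] There is a $\Pi_n$-formula $\rho(x)$, $(\Gamma,\Lambda)$-conservative over $U$, such that
\[ \EA+\Dis(U+\phi)\vdash\Ext_\rho(\phi)\quad\text{for all }\phi. \]
\item[Optimality] Every formula $\rho'(x)$, of any complexity, that is $(\Gamma,\Lambda)$-conservative over $U$ satisfies
\[ U+\Ext_{\rho'}(\phi)\vdash\Dis(U+\phi)\quad\text{for all }\phi. \]
\end{description}
If $\Gamma=\Lambda=\{\bot\}$, we may replace $\EA$ by $\RR$ throughout.
\end{theorem}

So, if an extension of $U$ proves that some $(\Gamma,\Lambda)$-conservative formula is extensional at $\phi$, then it proves that our formula is. The theorem contains all three parts of Theorem~\ref{thm:KV}, and it has the following new consequences.
\begin{enumerate}[a.]
\item Both questions of Kurahashi and Visser have a positive answer, for all $n\geq1$ and over all c.e.\ extensions of $\EA$. Moreover, the conservativity is inherited by all subtheories of $U+\phi$ that contain $\EA$ (Corollary~\ref{cor:one}).
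\item Solovay's theorem holds with Conditional Extensionality (Corollary~\ref{cor:two}).
\item Consistent Extensionality excludes conservativity on both sides (Theorem~\ref{thm:noorey}). Thus the two weak forms of extensionality differ in what they permit.
\item Consistently extensional $\Pi_1$ Rosser formulas exist over all c.e.\ extensions of $\RR$ (Corollary~\ref{cor:R}).
\end{enumerate}

We prove Optimality in Section~\ref{sec:neg} and Existence in Section~\ref{sec:pos}. Section~\ref{sec:cons} draws the consequences, including a complete classification for the classes $\Sigma_n$ and $\Pi_n$, a strengthening of the theorem of Shavrukov and Visser, and a density theorem. Section~\ref{sec:ind} treats theories given by indices.

\subsection{Sources of the Argument}
For a single theory, our fixed point is a form of Solovay's (see also \cite[Theorem 5.3]{Lin}). The idea of pooling proofs along finite approximations to provable equivalence is taken from \cite{KV}. The fixed points of Section~\ref{sec:neg} generalise those used for \cite[Theorem 3.1]{KV}. The disjunctions in $\Dis(T)$ were considered by Kogure and Kurahashi for another purpose. They show that a consistent c.e.\ extension $T$ of $\PA$ has a Solovay sentence that works over all theories between $\PA$ and $T$ iff $\PA\vdash\mathrm{Dis}_{\Sigma_n,\Pi_n}(T)$ \cite[Theorem 5.7]{KK1}; see also \cite{KK2}. The clause on subtheories in Theorem~\ref{thm:family} is a uniform version of one half of their result. To work in $\RR$, we write the properties we need of a witness into the formula, in the spirit of \cite{KVc}.

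The formula of Theorem~\ref{thm:KV}(3) is built without self-reference, and its properties are verified in $\EA+\mathrm B\Sigma_1$. We claim neither feature for our formulas.

\section{Weak arithmetic and partial truth}\label{sec:back}

We work in the language $0,\mathrm S,+,\times,\leq$. The classes $\Sigma_0=\Pi_0=\Delta_0$ consist of the bounded formulas, among them $\bot$ and $\top$. A $\Pi_{n+1}$-formula is a possibly empty block of universal quantifiers followed by a $\Sigma_n$-formula, and dually. We tacitly put formulas in prenex form when pure logic allows it. We identify a sentence $\phi$ with its G\"odel number, whose numeral is $\gnum\phi$. The empty conjunction is $\top$, and always $n\geq1$.

The theory $\RR$ has as axioms the true numerical instances of addition, multiplication and inequality, together with $x\leq\num k\to\bigvee_{i\leq k}x=\num i$ and $x\leq\num k\vee\num k\leq x$, for each $k$. The theory $\EA=\mathrm I\Delta_0+\mathsf{Exp}$ extends $\RR$. We write $\Past_s(y)$ for $\bigwedge_{t<s}y\neq\num t$. The following facts are standard (cf.\ \cite[Section III.6]{Smo}).

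\begin{lem}\label{lem:R}\leavevmode
\begin{enumerate}[1.]
\item $\RR$ proves all true $\Delta_0$-sentences, and $\RR\vdash x\leq\num s\iff\bigvee_{k\leq s}x=\num k$.
\item If $k\leq s$, then $\RR\vdash\Past_s(y)\to\num k\leq y$.
\item For each total computable function $h$, there is a $\Sigma_1$-formula $H(y,c)$ such that $\RR\vdash H(\num s,c)\iff c=\num{h(s)}$, for all $s$.
\item For disjoint c.e.\ sets $A_0,A_1$, there is a $\Sigma_1$-formula $\sigma(x)$ such that $\RR\vdash\sigma(\num k)$ for $k\in A_0$, and $\RR\vdash\neg\,\sigma(\num k)$ for $k\in A_1$.
\end{enumerate}
\end{lem}

For (2), note that $\Past_s(y)$ and $y\leq\num k$ leave only the possibility $y=\num k$. For (3), let $\exists w\,\delta(w,y,c)$, with $\delta\in\Delta_0$, define the graph of $h$, and let $H(y,c)$ be
\[
\exists r\,\bigl(c\leq r\wedge\exists w\leq r\,\delta(w,y,c)\wedge\forall c',w\leq r\,(\delta(w,y,c')\to c'=c)\bigr).
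\]
By (3), the Fixed Point Theorem for sentences holds over $\RR$.

The next definition records what we need from partial truth predicates. The variable $v$ lets us avoid collection principles.

\begin{define}
Let $B$ extend $\RR$. A pair $(\Gamma,\Lambda)$ of c.e.\ sets of sentences is \emph{$n$-admissible over $B$} if there are a $\Pi_{n-1}$-formula $V(v,z)$ and a $\Pi_n$-formula $\Tr(z)$ such that:
\begin{enumerate}
\item[(T1)] $B\vdash\bigl(\exists v\,\bigwedge_{\gamma\in X}V(v,\gnum\gamma)\bigr)\iff\bigwedge X$, for all finite $X\subseteq\Gamma$;
\item[(T2)] $B\vdash\Tr(\gnum\lambda)\iff\lambda$, for all $\lambda\in\Lambda$.
\end{enumerate}
\end{define}

\begin{lem}\label{lem:adm}
The pair $(\{\bot\},\{\bot\})$ is $1$-admissible over $\RR$. Every pair of c.e.\ sets of sentences $\Gamma\subseteq\Sigma_n$ and $\Lambda\subseteq\Pi_n$ is $n$-admissible over $\EA$.
\end{lem}

\begin{proof}
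In the first case, let $V$ and $\Tr$ be $\bot$.

In the second case we use the usual partial truth predicates $\True_{\Sigma_n}\in\Sigma_n$ and $\True_{\Pi_n}\in\Pi_n$. For each sentence of the relevant class, $\EA$ proves the Tarski biconditional (see \cite[Sections I.1(d) and V.5]{HP}). Let $\Tr:=\True_{\Pi_n}$. Over $\EA$, write $\True_{\Sigma_n}(z)$ as $\exists w\,\tau(w,z)$, with $\tau\in\Pi_{n-1}$. Put
\[
V(v,z):=\begin{cases}\exists w\leq v\;\tau(w,z)&\text{if }n=1,\\
\forall w\,(\beta(v,z)=w\to\tau(w,z))&\text{if }n>1.\end{cases}
\]
Here $\beta$ is G\"odel's sequence decoding function, which has a $\Delta_0$ graph and is total in $\EA$. In both cases, $V(v,z)$ implies $\True_{\Sigma_n}(z)$. Conversely, given witnesses for the standardly many sentences of $X$, we take for $v$ their maximum if $n=1$. If $n>1$, we take a code of a sequence that has the witness for $\gamma$ in position $\gnum\gamma$.
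\end{proof}

We also need a special case of Mostowski's theorem on simultaneous independence \cite{Mos}. We include the short proof.

\begin{lem}\label{lem:most}
Let $S_0$ and $S_1$ be consistent c.e.\ extensions of $\RR$, and let $\Lambda$ be $\Sigma_1$ or $\Pi_1$. For some sentence $\lambda\in\Lambda$, both $S_0+\lambda$ and $S_1+\neg\,\lambda$ are consistent.
\end{lem}

\begin{proof}
Exchanging the theories if necessary, we may assume $\Lambda=\Sigma_1$. Apply Lemma~\ref{lem:R}(4) to computably inseparable c.e.\ sets $A_0,A_1$. If no $\sigma(\num k)$ is as required, then for each $k$ we can search successfully for an $S_0$-proof of $\neg\,\sigma(\num k)$ or an $S_1$-proof of $\sigma(\num k)$. For $k\in A_0$ only the second kind exists, and for $k\in A_1$ only the first. So the search separates $A_0$ from $A_1$, a contradiction.
\end{proof}

\section{There are no consistently extensional doubly conservative Formulas}\label{sec:neg}

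We begin with the Optimality half of Theorem~\ref{thm:main}. It needs no effectiveness assumption on $U$, $\Gamma$ or $\Lambda$.

\begin{lem}\label{lem:rep}
Let $U$ extend $\RR$, let $\theta(x)$ be a formula, and let $\gamma$ be a sentence. Suppose that $\theta(\gnum\psi)$ is $\{\gamma\}$-conservative over $U+\psi$, for every $\psi$. If $U+\phi\vdash\gamma$, then there is a sentence $\psi$ with
\[ U\vdash\phi\iff\psi\qquad\text{and}\qquad U\vdash\gamma\vee\theta(\gnum\psi). \]
\end{lem}

\begin{proof}
Choose $\psi$ such that
\[
U\vdash\psi\iff\bigl(\phi\vee(\neg\,\gamma\wedge\neg\,\theta(\gnum\psi))\bigr).
\]
The theory $U+\psi+\theta(\gnum\psi)$ proves $\phi$, and therefore $\gamma$. By conservativity, $U+\psi\vdash\gamma$. Hence the second disjunct, which implies $\psi$, implies both $\gamma$ and $\neg\,\gamma$. So $U$ refutes that disjunct. This gives both conclusions.
\end{proof}

\begin{theorem}\label{thm:lower}
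Let $U$ extend $\RR$, and let $\rho(x)$ be $(\Gamma,\Lambda)$-conservative over $U$. Then $U+\Ext_\rho(\phi)\vdash\Dis(U+\phi)$, for every $\phi$.
\end{theorem}

\begin{proof}
Let $\gamma\in\Gamma$ and $\lambda\in\Lambda$ be theorems of $U+\phi$. Apply Lemma~\ref{lem:rep} to $\rho$ and $\gamma$, and then to $\neg\,\rho$ and $\lambda$. We obtain $\psi_0$ and $\psi_1$, both $U$-equivalent to $\phi$, with
\[
U\vdash\gamma\vee\rho(\gnum{\psi_0})\qquad\text{and}\qquad U\vdash\lambda\vee\neg\,\rho(\gnum{\psi_1}).
\]
Since $\Ext_\rho(\phi)\vdash\rho(\gnum{\psi_0})\iff\rho(\gnum{\psi_1})$, we have $U+\Ext_\rho(\phi)\vdash\gamma\vee\lambda$.
\end{proof}

The case $\phi=\gamma=\lambda=\bot$ is Theorem~\ref{thm:KV}(1). There, extensionality fails at an inconsistent sentence. With conservativity on both sides, it fails at a consistent one.

\begin{theorem}\label{thm:noorey}
Let $U$ be a consistent c.e.\ extension of $\RR$. Suppose that $\Gamma$ contains a sentence independent of $U$, and that $\Lambda$ contains all $\Sigma_1$-sentences or all $\Pi_1$-sentences. Then no formula is both $(\Gamma,\Lambda)$-conservative and consistently extensional over $U$. In particular, this holds whenever $\Gamma,\Lambda\in\{\Sigma_m,\Pi_m\mid m\geq1\}$.
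\end{theorem}

\begin{proof}
Let $\gamma\in\Gamma$ be independent of $U$. By Lemma~\ref{lem:most}, there is a $\lambda\in\Lambda$ such that $U+\gamma+\lambda$ and $U+\neg\,\gamma+\neg\,\lambda$ are both consistent. Suppose $\rho$ has both properties, and let $\phi:=\gamma\wedge\lambda$. Since $U+\phi$ is consistent, $U\vdash\Ext_\rho(\phi)$. By Theorem~\ref{thm:lower}, $U\vdash\gamma\vee\lambda$, a contradiction. For the last assertion, Lemma~\ref{lem:most} with $S_0=S_1=U$ supplies $\gamma$.
\end{proof}

For example, neither the formula of Shavrukov and Visser nor any other $(\Pi_1,\Pi_1)$-conservative formula over $\PA$ is consistently extensional.

\section{There is an optimally extensional conservative Formula}\label{sec:pos}

The construction uses nothing about finite extensions except that their equality is c.e. We therefore carry it out for a sequence of theories. These need not be consistent.

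\begin{theorem}\label{thm:family}
Let $B$ extend $\RR$, and let $(\Gamma,\Lambda)$ be $n$-admissible over $B$. Let $(T_a)_{a\in\omega}$ be a uniformly c.e.\ sequence of extensions of $B$. Let $\sim$ be a c.e.\ equivalence relation on $\omega$ such that $T_a$ and $T_b$ have the same theorems whenever $a\sim b$. Put $D_a:=B+\Dis(T_a)$. Then there is a $\Pi_n$-formula $\rho(x)$ with the following properties, for all $a$ and $b$.
\begin{description}
\item[Conservativity] $\rho(\num a)$ is $\Gamma$-conservative and $\neg\,\rho(\num a)$ is $\Lambda$-conservative over every theory $S$ with $T_a\vdash S\vdash D_a$, in particular over $T_a$.
\item[Relative Extensionality] If $a\sim b$, then $D_a\vdash\rho(\num a)\iff\rho(\num b)$.
\end{description}
\end{theorem}

Here is the plan. By stage $y$ we have found finitely many $b\sim a$. For these $b$, we have listed some $\Gamma$-theorems of $T_b+\rho(\num b)$ and some $\Lambda$-theorems of $T_b+\neg\,\rho(\num b)$. The sentence $\rho(\num a)$ says that, at every stage, if the first list is true then so is the second. Equivalent indices have the same lists from some standard stage on. The theory $D_a$ is what we need to discard the earlier stages.

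\begin{proof}
We first approximate $\sim$. Choose a $\Delta_0$-formula $K$ such that $a\sim b$ iff $\mathbb N\models\exists p\,K(p,a,b)$. Let $\sim_s$ be the least equivalence relation on $\{0,\dots,s\}$ that contains every pair $(a,b)$ with $a,b\leq s$ and $\mathbb N\models\exists p\leq s\,K(p,a,b)$. These relations increase with $s$, and their union is $\sim$.

Let $E(c,x,u)$ be a $\Delta_0$-formula saying that the binary digit of $c$ in position $\langle x,u\rangle$ is $1$ (see \cite[Section V.3]{HP}). Put $c_s:=\sum_{a\sim_sb}2^{\langle a,b\rangle}$. Thus $E(c_s,a,b)$ is true iff $a\sim_sb$. Let $H$ represent $s\mapsto c_s$ as in Lemma~\ref{lem:R}(3). We define the $\Sigma_1$-formula
\begin{align*}
C(y,c):={}&H(y,c)\wedge\forall u\leq y\;E(c,u,u)\\
&\wedge\forall p,x,x',u\leq y\;\bigl(K(p,x,x')\to(E(c,x,u)\iff E(c,x',u))\bigr).
\end{align*}

\begin{claim}\label{cl:approx}\leavevmode
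\begin{enumerate}[1.]
\item $\RR\vdash C(\num s,c)\iff c=\num{c_s}$.
\item If $a\sim_sb$, then $\RR$ proves that $\Past_s(y)\wedge C(y,c)$ implies
\[ \forall u\leq y\,(E(c,\num a,u)\iff E(c,\num b,u))\quad\text{and}\quad E(c,\num a,\num b). \]
\end{enumerate}
\end{claim}

\begin{proof}
For $y=\num s$ and $c=\num{c_s}$, the last two conjuncts of $C$ are true $\Delta_0$-sentences. This gives (1).

For (2), take a chain $a=a_0,\dots,a_k=b$ of numbers $\leq s$ such that, for each $i<k$, one of $K(p_i,a_i,a_{i+1})$ and $K(p_i,a_{i+1},a_i)$ is true for some $p_i\leq s$. These facts are provable in $\RR$. Reason in $\RR$, assuming $\Past_s(y)$ and $C(y,c)$. By Lemma~\ref{lem:R}(2), all $\num{a_i}$ and $\num{p_i}$ are $\leq y$. So $k$ applications of the third conjunct of $C$ give the first conclusion. The second conjunct gives $E(c,\num b,\num b)$. Taking $u=\num b$ in the first conclusion, we get $E(c,\num a,\num b)$.
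\end{proof}

Next we define $\rho$. If $e$ codes a formula $\xi(q,x)$, let $\xi_{e,a}$ be $\xi(\num e,\num a)$. The sets
\[
\{(e,a,\gamma)\mid\gamma\in\Gamma,\ T_a+\xi_{e,a}\vdash\gamma\}\quad\text{and}\quad
\{(e,a,\lambda)\mid\lambda\in\Lambda,\ T_a+\neg\,\xi_{e,a}\vdash\lambda\}
\]
are c.e. Let them be defined in $\mathbb N$ by $\exists p\,P(q,p,u,z)$ and $\exists p\,N(q,p,u,z)$, with $P,N\in\Delta_0$. Suppressing the variable $q$, we put
\begin{align*}
G(x,y,c)&:=\exists v\,\forall p,u,z\leq y\;\bigl(E(c,x,u)\wedge P(p,u,z)\to V(v,z)\bigr),\\
L(x,y,c)&:=\forall p,u,z\leq y\;\bigl(E(c,x,u)\wedge N(p,u,z)\to\Tr(z)\bigr),\\
\chi(x,y)&:=\forall c\,\bigl(C(y,c)\wedge G(x,y,c)\to L(x,y,c)\bigr).
\end{align*}
Let $e$ be the code of $\forall y\,\chi(x,y)$, whose free variables are $q$ and $x$. From now on, $q$ is replaced by $\num e$ everywhere. We define
\[ \rho(x):=\forall y\,\chi(x,y), \]
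and we write $\rho_a$ for $\rho(\num a)$. Since $\rho_a$ is $\xi_{e,a}$, we have
\begin{align*}
\mathbb N\models\exists p\,P(p,a,z)&\quad\text{iff}\quad z\in\Gamma\text{ and }T_a+\rho_a\vdash z,\\
\mathbb N\models\exists p\,N(p,a,z)&\quad\text{iff}\quad z\in\Lambda\text{ and }T_a+\neg\,\rho_a\vdash z.
\end{align*}
The formula $G$ is $\Sigma_n$. Indeed, for $n=1$ the part after $\exists v$ is bounded, and for $n>1$ the quantifiers on $p,u,z$ join the leading universal block of $V$. Also, $L$ is $\Pi_n$. So $\rho$ is $\Pi_n$, by pure logic.

The lists at stage $s$ are
\begin{align*}
\Gamma_{a,s}&:=\{z\leq s\mid \mathbb N\models P(p,b,z)\text{ for some }p\leq s\text{ and some }b\sim_sa\},\\
\Lambda_{a,s}&:=\{z\leq s\mid \mathbb N\models N(p,b,z)\text{ for some }p\leq s\text{ and some }b\sim_sa\}.
\end{align*}
They are finite subsets of $\Gamma$ and $\Lambda$, empty if $a>s$, and they increase with $s$. They do not change if we replace $a$ by some $b\sim_sa$. We put
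\[
\gamma_{a,s}:=\bigwedge\Gamma_{a,s},\qquad\lambda_{a,s}:=\bigwedge\Lambda_{a,s},\qquad
\rho_{a,s}:=\forall y\,(\Past_s(y)\to\chi(\num a,y)).
\]

\begin{claim}\label{cl:tail}
For all $a$, $b$ and $s$, the theory $B$ proves:
\begin{enumerate}[1.]
\item $\rho_a\iff\bigl(\rho_{a,s}\wedge\bigwedge_{t<s}(\gamma_{a,t}\to\lambda_{a,t})\bigr)$;
\item $\rho_{a,s}\to(\gamma_{a,s}\to\lambda_{a,s})$;
\item $\neg\,\rho_{a,s}\to\gamma_{a,s}$;
\item $\rho_{a,s}\iff\rho_{b,s}$, provided that $a\sim_sb$.
\end{enumerate}
\end{claim}

\begin{proof}
By Lemma~\ref{lem:R}(1), the sentences $G(\num a,\num t,\num{c_t})$ and $L(\num a,\num t,\num{c_t})$ are equivalent in $\RR$ to
\[
\exists v\bigwedge_{\gamma\in\Gamma_{a,t}}V(v,\gnum\gamma)\qquad\text{and}\qquad\bigwedge_{\lambda\in\Lambda_{a,t}}\Tr(\gnum\lambda).
\]
So Claim~\ref{cl:approx}(1), (T1) and (T2) yield $B\vdash\chi(\num a,\num t)\iff(\gamma_{a,t}\to\lambda_{a,t})$, for every $t$. This gives (1). Since $\RR\vdash\Past_s(\num s)$, it also gives (2).

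For (3), let $\gamma\in\Gamma_{a,s}$, as witnessed by $p\leq s$ and $d\sim_sa$. Reason in $B$ and assume $\neg\,\rho_{a,s}$. There are $y$ and $c$ with $\Past_s(y)$, $C(y,c)$ and $G(\num a,y,c)$. Let $v$ witness the last formula. We have $\num p,\num d,\gnum\gamma\leq y$ and $P(\num p,\num d,\gnum\gamma)$ by Lemma~\ref{lem:R}, and $E(c,\num a,\num d)$ by Claim~\ref{cl:approx}(2). Hence $V(v,\gnum\gamma)$, and $\gamma$ follows by (T1).

For (4), note that $x$ occurs free in $G$ and $L$ only in the subformula $E(c,x,u)$, where $u\leq y$. So Claim~\ref{cl:approx}(2) applies.
\end{proof}

The lists for $a$ mix consequences of different sentences $\rho_b$, which we do not yet know to be equivalent. We get around this by an induction on the stage. The induction takes place in the metatheory.

\begin{claim}\label{cl:ind}
$T_a\vdash\gamma_{a,s}\wedge\lambda_{a,s}$, for all $a$ and $s$.
\end{claim}

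\begin{proof}
Suppose the claim holds for all indices and all stages $t<s$. By Claim~\ref{cl:tail}(1), we have $T_b\vdash\rho_b\iff\rho_{b,s}$, for all $b$.

Let $\gamma\in\Gamma_{a,s}$. There is a $b\sim_sa$ with $T_b+\rho_b\vdash\gamma$. Since $\gamma\in\Gamma_{b,s}$, Claim~\ref{cl:tail}(3) gives $T_b+\neg\,\rho_b\vdash\gamma$. So $T_b\vdash\gamma$, and hence $T_a\vdash\gamma$. We have shown that $T_a\vdash\gamma_{a,s}$, for \emph{all} $a$.

Now let $\lambda\in\Lambda_{a,s}$. There is a $b\sim_sa$ with $T_b+\neg\,\rho_b\vdash\lambda$. We have $\lambda\in\Lambda_{b,s}$ and, as just shown, $T_b\vdash\gamma_{b,s}$. So Claim~\ref{cl:tail}(2) gives $T_b+\rho_b\vdash\lambda$. Thus $T_b\vdash\lambda$, and hence $T_a\vdash\lambda$.
\end{proof}

\begin{claim}\label{cl:D}
For all $a$ and $s$, the theory $D_a$ proves
\[ \rho_a\iff\rho_{a,s},\qquad\rho_a\to\lambda_{a,s},\qquad\neg\,\rho_a\to\gamma_{a,s}. \]
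\end{claim}

\begin{proof}
The sentence $\gamma_{a,s}\vee\lambda_{a,s}$ is equivalent to the conjunction of all $\gamma\vee\lambda$ with $\gamma\in\Gamma_{a,s}$ and $\lambda\in\Lambda_{a,s}$. By Claim~\ref{cl:ind}, these disjunctions belong to $\Dis(T_a)$. So $D_a\vdash\gamma_{a,s}\vee\lambda_{a,s}$. Together with Claim~\ref{cl:tail}(2), this gives
\[ D_a\vdash\rho_{a,s}\to\lambda_{a,s}.\tag{$\ast$} \]
The lists increase, so $\lambda_{a,s}$ implies $\lambda_{a,t}$ for all $t<s$. By $(\ast)$ and Claim~\ref{cl:tail}(1), we obtain $D_a\vdash\rho_a\iff\rho_{a,s}$. The other two assertions now follow from $(\ast)$ and Claim~\ref{cl:tail}(3).
\end{proof}

We can now verify the two properties. Let $T_a\vdash S\vdash D_a$. Suppose $\gamma\in\Gamma$ and $S+\rho_a\vdash\gamma$. Then $T_a+\rho_a\vdash\gamma$, so $\gamma\in\Gamma_{a,s}$ for large $s$. By Claim~\ref{cl:D}, $S+\neg\,\rho_a\vdash\gamma$. Hence $S\vdash\gamma$. Likewise, if $\lambda\in\Lambda$ and $S+\neg\,\rho_a\vdash\lambda$, then $\lambda\in\Lambda_{a,s}$ for large $s$. So $S+\rho_a\vdash\lambda$, and $S\vdash\lambda$.

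Finally, suppose $a\sim b$. Then $D_a=D_b$, and $a\sim_sb$ for some $s$. By Claims~\ref{cl:D} and~\ref{cl:tail}(4), the sentences $\rho_a$, $\rho_{a,s}$, $\rho_{b,s}$ and $\rho_b$ are all equivalent in $D_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Optimality is Theorem~\ref{thm:lower}. For Existence, let $T_a:=U+\phi$ if $a$ codes the sentence $\phi$, and $T_a:=U$ if $a$ codes no sentence. Let $a\sim b$ iff $a=b$ or $a$ and $b$ code $U$-equivalent sentences. By Lemma~\ref{lem:adm}, Theorem~\ref{thm:family} applies with $B=\EA$. If $\Gamma=\Lambda=\{\bot\}$, it applies with $B=\RR$.
\end{proof}

\section{Consistently and conditionally extensional Formulas}\label{sec:cons}

Throughout this section, Theorem~\ref{thm:family} is applied to the finite extensions of $U$, as in the proof just given.

\subsection{Conservativity on one Side}
If $T$ is consistent and one of $\Gamma,\Lambda$ is $\{\bot\}$, then $\Dis(T)$ is empty. This observation settles \cite[Open Question 2.3]{KV}.

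\begin{cor}\label{cor:one}
Let $U$ be a c.e.\ extension of $\EA$, and let $\Theta$ be $\Pi_n$ or $\Sigma_n$. There is a $\Theta$-formula $\rho(x)$ such that the following hold whenever $U+\phi$ is consistent.
\begin{description}
\item[Hereditary Strong Independence] $U+\phi+\rho(\gnum\phi)$ is consistent, and $\neg\,\rho(\gnum\phi)$ is $\Theta$-conservative over every theory $S$ with $U+\phi\vdash S\vdash\EA$.
\item[Consistent Extensionality] If $U\vdash\phi\iff\psi$, then $\EA\vdash\rho(\gnum\phi)\iff\rho(\gnum\psi)$.
\end{description}
\end{cor}

\begin{proof}
For $\Theta=\Pi_n$, apply Theorem~\ref{thm:family} with $B=\EA$ to the pair $(\{\bot\},\Pi_n)$. For $\Theta=\Sigma_n$, apply it to $(\Sigma_n,\{\bot\})$ and negate the resulting formula. In both cases, $D_a=\EA$ for consistent $T_a$.
\end{proof}

The same argument, with $B=\RR$ and the pair $(\{\bot\},\{\bot\})$, extends Theorem~\ref{thm:KV}(2) to very weak theories.

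\begin{cor}\label{cor:R}
Over every c.e.\ extension $U$ of $\RR$, there is a $\Pi_1$ Rosser formula $\rho(x)$ such that $\RR\vdash\Ext_\rho(\phi)$ whenever $U+\phi$ is consistent.
\end{cor}

\subsection{Conservativity on both Sides}
Every theory $T$ proves $\Dis(T)$. So the formula of Theorem~\ref{thm:main} is always conditionally extensional, and we have a uniform version of Solovay's theorem.

\begin{cor}\label{cor:two}
Over every c.e.\ extension of $\EA$, there is a conditionally extensional $(\Sigma_n,\Pi_n)$-conservative $\Pi_n$-formula.
\end{cor}

We can now list all possibilities for the classes of the arithmetical hierarchy. The case of $\Sigma_n$-formulas follows by negation.

\begin{theorem}\label{thm:class}
Let $U$ be a consistent c.e.\ extension of $\EA$. Let each of $\Gamma$ and $\Lambda$ be $\{\bot\}$ or one of the classes $\Sigma_m,\Pi_m$ with $m\geq1$. A $(\Gamma,\Lambda)$-conservative $\Pi_n$-formula over $U$ can be found that is
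\begin{enumerate}[1.]
\item conditionally extensional, iff $\Gamma\subseteq\Sigma_n$ and $\Lambda\subseteq\Pi_n$;
\item consistently extensional, iff these inclusions hold and one of $\Gamma,\Lambda$ is $\{\bot\}$;
\item extensional, in no case.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives the positive assertions. Now let $\rho$ be a $(\Gamma,\Lambda)$-conservative $\Pi_n$-formula. Since $\bot\in\Gamma\cap\Lambda$, it is a Rosser formula. If $\Gamma\not\subseteq\Sigma_n$, then $\Pi_n\subseteq\Gamma$, so conservativity gives $U\vdash\rho(\gnum\top)$. If $\Lambda\not\subseteq\Pi_n$, we similarly get $U\vdash\neg\,\rho(\gnum\top)$. Both contradict independence. The remaining restrictions are Theorem~\ref{thm:noorey} and Theorem~\ref{thm:KV}(1).
\end{proof}

The construction also covers $\Delta_{n+1}$-formulas. Let $\mathcal B(\Sigma_n)$ be the set of Boolean combinations of $\Sigma_n$-sentences. H\'ajek \cite[Theorem 2]{Haj} constructed a $\mathcal B(\Sigma_n)$-conservative $\Delta_{n+1}$-sentence with a $\Pi_n$-conservative negation. The next result is the extensional version. For $n=1$, it strengthens the theorem of Shavrukov and Visser.

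\begin{cor}\label{cor:delta}
Over every c.e.\ extension $U$ of $\PA$, there is a conditionally extensional $(\mathcal B(\Sigma_n),\Pi_n)$-conservative formula that is $\Delta_{n+1}$ in $\PA$.
\end{cor}

\begin{proof}
Let $\Gamma$ consist of the sentences $\sigma\vee\pi$ with $\sigma\in\Sigma_n$ and $\pi\in\Pi_n$. Each sentence of $\mathcal B(\Sigma_n)$ is equivalent to a conjunction of these, so $\Gamma$-conservativity suffices. By evaluating the two disjuncts separately, we get a truth predicate $\theta(z)$ for $\Gamma$ that is $\Delta_{n+1}$ in $\PA$. Write it as $\exists w\,\tau(w,z)$ with $\tau\in\Pi_n$. Let $V(v,z)$ be a $\Pi_n$-formula equivalent in $\PA$ to $\exists w\leq v\,\tau(w,z)$, and let $\Tr:=\True_{\Pi_n}$. These formulas make $(\Gamma,\Pi_n)$ an $(n+1)$-admissible pair over $\PA$. Theorem~\ref{thm:family} yields a $\Pi_{n+1}$-formula $\rho$ with the required conservativity and extensionality.

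It remains to find a $\Sigma_{n+1}$ form of $\rho$. We take the natural formalisations for $E$ and $H$. Then $\PA$ proves that $C$ defines the total function $y\mapsto c_y$ and that the relations $\sim_y$ increase. Reason in $\PA$, and abbreviate $G(x,y,c_y)$ and $L(x,y,c_y)$ by $G(y)$ and $L(y)$. Then $\rho(x)$ is equivalent to $\forall y\,(G(y)\to L(y))$, and $G$ is downward closed in $y$. The formula $L(y)$ is $\Pi_n$. By collection, $G(y)$ is equivalent to
\[ \forall p,u,z\leq y\,\bigl(E(c_y,x,u)\wedge P(p,u,z)\to\theta(z)\bigr), \]
which is $\Delta_{n+1}$. Finally,
\[
\rho(x)\iff\bigl(\forall y\,L(y)\vee\exists y\,(\neg\,G(y)\wedge\forall y'<y\;L(y'))\bigr).
\]
From left to right, take the least $y$ with $\neg\,L(y)$, if there is one. From right to left, use that $G$ is downward closed. The right-hand side is $\Sigma_{n+1}$.
\end{proof}

\subsection{Two-sided Density}
Let $[\phi]\leq[\psi]$ mean $U\vdash\phi\to\psi$. Extensional density functions for this ordering were constructed in \cite{SV} and, for all effectively inseparable pre-lattices, by Andrews and Sorbi \cite{AS}. In \cite[Corollary 5.15]{KV}, the value of the function has no more $\Sigma_1$-sentences below it than the lower endpoint has. We obtain this for every $n$, together with the matching property at the upper endpoint.

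\begin{cor}\label{cor:dense}
Let $U$ be a c.e.\ extension of $\EA$. There is a computable function $f$, sending pairs of $\Pi_n$-sentences to $\Pi_n$-sentences, with the following properties for all sentences.
\begin{description}
\item[Two-sided Density] If $[\phi]<[\psi]$, then $[\phi]<[f(\phi,\psi)]<[\psi]$ and, for every $\Sigma_n$-sentence $\sigma$,
\[
[\sigma]\leq[f(\phi,\psi)]\ \Rightarrow\ [\sigma]\leq[\phi],\qquad
[f(\phi,\psi)]\leq[\sigma]\ \Rightarrow\ [\psi]\leq[\sigma].
\]
\item[Extensionality] If $[\phi]=[\phi']$ and $[\psi]=[\psi']$, then $[f(\phi,\psi)]=[f(\phi',\psi')]$.
\end{description}
\end{cor}

\begin{proof}
Take $\rho$ from Corollary~\ref{cor:two}. As in \cite{KV}, put $\delta:=\psi\wedge\neg\,\phi$ and $f(\phi,\psi):=\phi\vee(\psi\wedge\rho(\gnum\delta))$. This sentence is equivalent to $\phi\vee(\delta\wedge\rho(\gnum\delta))$. So Conditional Extensionality of $\rho$ gives Extensionality of $f$.

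Suppose $[\phi]<[\psi]$. Clearly $[\phi]\leq[f(\phi,\psi)]\leq[\psi]$. The theory $U+\delta$ is consistent and proves $f(\phi,\psi)\iff\rho(\gnum\delta)$. So both inequalities are strict, by independence.

If $[\sigma]\leq[f(\phi,\psi)]$, then $U+\delta+\neg\,\rho(\gnum\delta)\vdash\neg\,\sigma$, and so $U+\delta\vdash\neg\,\sigma$. Since $[\sigma]\leq[\psi]=[\phi\vee\delta]$, we get $[\sigma]\leq[\phi]$. If $[f(\phi,\psi)]\leq[\sigma]$, then $U+\delta+\rho(\gnum\delta)\vdash\sigma$, and so $[\delta]\leq[\sigma]$. Since also $[\phi]\leq[\sigma]$, we get $[\psi]\leq[\sigma]$.
\end{proof}

\section{On provably equal Extensions}\label{sec:ind}

Suppose theories are given by c.e.\ indices. Kurahashi and Visser show that no computable choice of independent sentences respects equality of theories, even conditionally \cite[Section 6]{KV}. Their obstacle disappears if we only ask that \emph{provable} equality be respected. This is so for infinite extensions as well.

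Let $T_i$ be $\EA$ plus the sentences in the $i$th c.e.\ set, and let $\mathrm{Prov}_i(z)$ be its natural provability predicate.

\begin{cor}
There is a $\Pi_n$-formula $\rho(x)$ such that the following hold whenever $T_i$ is consistent.
\begin{description}
\item[Strong Independence] $T_i+\rho(\num i)$ is consistent, and $\neg\,\rho(\num i)$ is $\Pi_n$-conservative over $T_i$.
\item[Provable Extensionality] If $\PA\vdash\forall z\,(\mathrm{Prov}_i(z)\iff\mathrm{Prov}_j(z))$, then $\EA\vdash\rho(\num i)\iff\rho(\num j)$.
\end{description}
\end{cor}

\begin{proof}
The hypothesis of the second clause defines a c.e.\ equivalence relation on indices. Since $\PA$ is sound, related theories have the same theorems. Apply Theorem~\ref{thm:family} with $B=\EA$ to the pair $(\{\bot\},\Pi_n)$.
\end{proof}

\end{document}
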